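\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\si{\sigma}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\EE{\mathbb{E}}

\begin{document}

\title[Strict log-concavity]{Strict log-concavity of $q$-binomial coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for all $\ell,m\ge 5$ the coefficients of $\binom{m+\ell}{m}_q$ are strictly
log-concave, apart from a bounded number of terms at each end. For all $\ell,m\ge 8$ we find
their consecutive differences up to a constant factor. The log-concavity extends to principal
specializations of Schur functions, and yields the strict unimodality conjectured by Pak and
Panova. The proof combines an inequality for numerical semigroups with a local limit theorem.
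\end{abstract}

\maketitle

\section*{Introduction}

\noindent
A positive sequence $(a_0,\ldots,a_N)$ is \emph{strictly log-concave at}~$k$ if
$a_k^2>a_{k-1}a_{k+1}$. A symmetric sequence with this property for all $K\le k\le N-K$
increases strictly from $a_{K-1}$ to its middle. Our main example comes from the
\emph{$q$-binomial coefficients}
$$
\binom{m+\ell}{m}_q \,=\, \prod_{i=1}^{m}\frac{1-q^{\ell+i}}{1-q^{i}}
\,=\, \sum_{k=0}^{\ell m} p_k(\ell,m)\,q^k .
$$
Sylvester~\cite{Syl} showed that the numbers $p_k=p_k(\ell,m)$ are unimodal. Pak and
Panova~\cite{PP} showed that
$$
(\circ)\qquad p_k-p_{k-1}\,\ge\,1 \qquad\text{for all \ $\ell,m\ge 8$ \ and \ $2\le k\le \ell m/2$.}
$$
They later raised this bound to $0.004\cdot 2^{\sqrt s}s^{-9/4}$, where
$s=\min\{2k,\ell^2,m^2\}$, see~\cite{PP2}. Melczer, Panova and Pemantle~\cite{MPP} found the
asymptotics of $p_k-p_{k-1}$ when $\ell=\Theta(m)$, $k=\Theta(m^2)$ and
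$(\ell m/2-k)/m\to\infty$. Log-concavity was obtained by Ono~\cite{Ono} for $\ell=\Theta(m)$, in
a window $|k-\ell m/2|=O(m^{3/2})$ around the middle. We prove it for every aspect ratio, and
for all but a bounded number of values of~$k$.

\begin{thm}\label{t:logc}
There is an absolute constant $K$ such that for all $\ell,m\ge 5$ we have
$$
p_k(\ell,m)^2 \,>\, p_{k-1}(\ell,m)\,p_{k+1}(\ell,m) \qquad\text{for all \ $K\le k\le \ell m-K$.}
$$
If $\ell,m\ge K$, then this inequality holds for all \ $26\le k\le \ell m-26$.
\end{thm}

Neither $5$ nor $26$ can be lowered, see~\S\ref{ss:sharp}. The same argument gives the true
order of the difference in~$(\circ)$, over the whole range of that inequality. We write
$A\lesssim B$ if $A\le CB$ for an absolute constant $C>0$, and $A\asymp B$ if
$A\lesssim B\lesssim A$.

\begin{thm}\label{t:diff}
For all $\ell,m\ge 8$ and $2\le k\le \ell m/2$, we have
$$
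p_k(\ell,m)-p_{k-1}(\ell,m) \ \asymp\ \frac{\ell m-2k+1}{\ell m}\cdot
\frac{\min\{\ell,m,\sqrt k\}}{k}\cdot p_k(\ell,m).
$$
\end{thm}

An asymptotic formula, valid whenever $\min\{\ell,m,k\}\to\infty$, is given
in~\eqref{e:asym}.

\smallskip

We work in a more general setting. Let $\la$ be a nonempty partition with at most $m$ parts.
Put $n=m+1$, so that $\la_n=0$, and let $x_i=\la_i+n-i$. Up to a power of $q$, the
\emph{principal specialization} $s_\la(1,q,\ldots,q^m)$ is equal to
\begin{equation}\label{e:F}
F(q)\,=\,\prod_{1\le i<j\le n}\frac{1-q^{x_i-x_j}}{1-q^{j-i}}\,=\,\sum_{k=0}^N c_k\,q^k,
\qquad N=\sum_{i<j}(\la_i-\la_j),
\end{equation}
see~\cite[\S7.21]{Sta}. The sequence $(c_k)$ is symmetric and unimodal~\cite[p.~137]{Mac}, and
it is positive since $c_0=1$. Define
$$
\|\la\|\,=\,\min_{h\in\mathbb Z}\ \sum_{i=1}^n|\la_i-h|, \qquad \rho\,=\,\min\{m,\|\la\|\}.
$$
For $\la=(\ell)$ we have $c_k=p_k(\ell,m)$ and $\rho=\min\{\ell,m\}$.

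\begin{thm}\label{t:schur}
There is an absolute constant $K$ such that $c_k^2>c_{k-1}c_{k+1}$ whenever $\rho\ge5$ and
$K\le k\le N-K$. Moreover, for all but finitely many pairs $(\la,m)$ with $\rho\ge 5$, we have
$$
c_1\,<\,c_2\,<\,\ldots\,<\,c_{\lfloor N/2\rfloor}\,=\,c_{\lceil N/2\rceil}\,>\,\ldots\,>\,c_{N-1}.
$$
\end{thm}

Since $\|\la\|\ge\la_1$, the number $\rho$ is at least the side of the Durfee square of~$\la$.
Thus $s_\la(1,q,\ldots,q^m)$ is strictly unimodal once that square is large enough, as
conjectured in~\cite[\S3.5]{PP}.

\smallskip

All three theorems depend on one combinatorial estimate. Call a finite set $G$ of positive
integers a \emph{gap set} if the positive integers outside $G$ are closed under addition. For a
set of integers $S=\{x_1>\ldots>x_n\}$, let
$$
\de_S(G)\,=\,\#\{i<j:\ j-i\in G\}\,-\,\#\{i<j:\ x_i-x_j\in G\}.
$$
Unless stated otherwise, $S$ is the set attached to $\la$ above, and $R=x_1$ is its diameter.

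\begin{lemma}[Stability Lemma]\label{l:stab}
Let $G$ be a gap set with largest element~$f$.

{\rm (a)} \ If $R\ge 22f$, then $\de_S(G)\ge \frac18\min\{\rho,f\}$.

{\rm (b)} \ If $R\ge 3\rho f$, then $\de_S(G)\ge |G\cap[1,\rho]|$.
\end{lemma}

In Section~\ref{s:semi} we show that $\de_S(G)$ is never negative. In Section~\ref{s:tilt} we
write $\log F(|q|)-\log|F(q)|$ as an integral of such numbers. In Section~\ref{s:proofs} we
prove the lemma, turn it into a local limit theorem, and deduce the results above.

\section{Numerical semigroups}\label{s:semi}

\noindent
In this section $G$ is a nonempty gap set, $f=\max G$, and $B$ is the set of positive integers
outside~$G$. Let $\ga(a)=|G\cap[1,a]|$. For all integers $a,b\ge0$ we have
\begin{equation}\label{e:gamma}
\ga(a)\,\ge\,\tfrac12\min\{a,f\}, \qquad \ga(a+b)\,\le\,\ga(a)+\ga(b).
\end{equation}
For the first inequality we may assume $a\le f$. Let $y$ be the least element of $G$ with
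$y\ge a$. For each $0\le d\le y$, one of $d$, $y-d$ lies in $G$, so $2\ga(y)\ge y+1$. Now
either $y=a$, or $\ga(a)=\ga(y)-1\ge (y-1)/2\ge a/2$. The second inequality is the bound
$|U+V|\ge|U|+|V|-1$, applied to the intersections of $B\cup\{0\}$ with $[0,a]$ and $[0,b]$.

The next two lemmas use the same dimension count. Suppose that some complex variables have
weights in~$B$. A weighted homogeneous polynomial in these variables with weight in $G$ is
identically zero. Also, weighted homogeneous polynomials of positive weight have a nonzero
common root if there are fewer polynomials than variables. See~\S\ref{ss:credit} for the origin
of both lemmas.

\begin{lemma}\label{l:pos}
For every finite set of integers $S$, we have $\de_S(G)\ge 0$.
\end{lemma}

\begin{proof}
Let $|S|=n$, and translate $S$ so that $\min S=0$ and $\max S=R$. Let
$Q_0(y)=\prod_{x\in S}(y-x)$. For $d\in B$ with $d<n$, let $Q_d(y)$ be a polynomial of degree
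less than $n-d$, whose $n-d$ coefficients are variables of weight~$d$. Put $Q_d=0$ for all
other $d\ge1$. The number of variables is $\#\{i<j: j-i\in B\}$. Define a linear operator on
polynomials in~$z$ by
$$
T z^y\,=\,\sum_{d\ge0}Q_d(y)\,z^{y+d}.
$$
For $x\in S$, define $u_x=\sum_{y=x}^R u_{x,y}\,z^y$ as follows. Let $u_{x,x}=1$, let
$u_{x,y}=0$ for the other $y\in S$, and let
$$
u_{x,y}\,=\,-\frac1{Q_0(y)}\,\sum_{d=1}^{y-x}Q_d(y-d)\,u_{x,y-d}\qquad\text{for } y\notin S.
$$
By induction, $u_{x,y}$ is weighted homogeneous of weight $y-x$, and so is the coefficient of
$z^y$ in $Tu_x$. For $y\le R$, this coefficient is identically zero unless $y\in S$ and
$y-x\in B$.

Suppose that $\de_S(G)<0$. Then there are fewer such pairs $(x,y)$ than variables. Hence we can
give the variables values, not all zero, for which every $Tu_x$ is divisible by $z^{R+1}$. Let
$D\ge1$ be the largest index with $Q_D\ne0$ for these values. The operator $T$ maps the
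$n$-dimensional span of the $u_x$ into the span of $z^{R+1},\ldots,z^{R+D}$. Therefore its
kernel contains nonzero polynomials of $n-D$ different degrees. Comparing top coefficients, we
see that each of these degrees is a root of~$Q_D$. This is impossible, since $\deg Q_D<n-D$.
\end{proof}

\begin{lemma}\label{l:hooks}
Every partition $\al$ has at least $\ga(|\al|)$ cells whose hook length lies in~$G$.
\end{lemma}

\begin{proof}
Let $\al$ have $r$ parts, and let $y_i=\al_i+r-i$. The hook lengths in row $i$ are the numbers
$y_i-v$, where $0\le v<y_i$ and $v\notin\{y_1,\ldots,y_r\}$. For each such pair $(i,v)$ with
$y_i-v\in B$, take a variable $a_{iv}$ of weight $y_i-v$. Put
$g_i=z^{y_i}+\sum_v a_{iv}z^v$. The Wronskian of $g_1,\ldots,g_r$ has degree
$\sum y_i-\binom r2=|\al|$. Its leading coefficient is a nonzero constant, and its coefficient
of $z^{|\al|-d}$ is weighted homogeneous of weight~$d$.

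If the lemma fails, there are more than $|B\cap[1,|\al|]|$ variables. We can then give them
values, not all zero, for which the Wronskian is a multiple of~$z^{|\al|}$. Let
$o_1>\ldots>o_r$ be the orders of vanishing at $0$ that occur in the span of the~$g_i$. The
Wronskian vanishes to order $\sum o_i-\binom r2$, so $\sum o_i=\sum y_i$. The span of
$g_i,\ldots,g_r$ contains $r-i+1$ different orders, all at most $y_i$, so $o_i\le y_i$. Hence
$o_i=y_i$ for all~$i$. But if some $a_{iv}\ne0$, then the order of $g_i$ is not among
$y_1,\ldots,y_r$, a contradiction.
\end{proof}

\section{Tilted distributions}\label{s:tilt}

\noindent
For real $t$, let $Z$ be the random variable with
$$
P_k\,=\,\Pr(Z=k)\,=\,c_k\,e^{-kt}/F(e^{-t}).
$$
Denote its mean by $\mu=\mu(t)$ and its variance by $\si^2=\si(t)^2$, and let
$\vp(\theta)=\EE\,e^{i\theta Z}$. Then $\mu'=-\si^2$ and $\mu(-t)=N-\mu(t)$, and $\mu$ is a
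decreasing bijection from $\mathbb R$ to $(0,N)$. In the rest of this section $t>0$, and
$$
X\,=\,\max\bigl\{1,\,\min\{R,1/t\}\bigr\}.
$$
For integers $d\ge1$ and real $x\ge0$, define
$$
\nu(d)=(n-d)_+-\#\{i<j:\ x_i-x_j=d\},\qquad w(x)=\#\{i<j:\ j-i\le x<x_i-x_j\},
$$
where $y_+=\max\{y,0\}$. Thus
$$
F(q)=\prod_{d\ge1}(1-q^d)^{-\nu(d)},\qquad \de_S(G)=\sum_{d\in G}\nu(d),\qquad
w(x)=\sum_{d\le x}\nu(d).
$$
Note that $\nu(d)\ge -d$, and that $\nu(1)$ is the number of indices $r$ with
$\la_r>\la_{r+1}$. The function $w$ vanishes outside $[1,R)$, and its integral is~$N$.

\begin{lemma}\label{l:w}
We have $w(x)\le\|\la\|$, \ $w(x)\le\rho^2$ and $w(x)\le \nu(1)\,x^2$. For integers $y\ge2$, we
have $w(y)\le 2w(\lfloor y/2\rfloor)+2w(\lceil y/2\rceil)$.
\end{lemma}

\begin{proof}
The number $w(x)$ counts pairs at distance at most $x$ in an interval of $n$ integers, minus
such pairs in~$S$. By adding or removing one cell of $\la$ at a time, we can turn $S$ into an
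interval in $\|\la\|$ steps. Each step moves one element to an adjacent vacant position, and
changes the number of such pairs by at most one. This gives the first bound. Together with
$w\le\binom n2\le m^2$, it gives the second. A pair counted by $w(x)$ satisfies $i\le r<j$ for
some $r$ with $\la_r>\la_{r+1}$, which gives the third.

Finally, let $(i,j)$ be counted by $w(y)$, and let $r=\lfloor (i+j)/2\rfloor$. Then $(i,r)$ is
counted by $w(\lfloor y/2\rfloor)$, or $(r,j)$ is counted by $w(\lceil y/2\rceil)$. Either of
these pairs leaves at most two choices for $(i,j)$.
\end{proof}

Let $\be(y)=y/(e^y-1)$. By~\eqref{e:F}, for $\operatorname{Re}z>0$ we have
\begin{equation}\label{e:psi}
\psi(z)\,:=\,\log F(e^{-z})\,=\,\int_0^\infty w(x)\,\be(xz)\,\frac{dx}{x}\,.
\end{equation}
Observe that $\be''(2u)=(u\coth u-1)/(2\sinh^2u)>0$. In view of the behavior at infinity, both
$-\be'(y)$ and $\be''(y)$ are of order $\omega(y):=(1+y)e^{-y}$ for $y\ge0$. Also,
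$|\be'''(y+iv)|\lesssim\omega(y)$ in the region $y\ge0$, $|v|\le\max\{1,y\}$, which contains no
poles. Since $\mu=-\psi'(t)$ and $\si^2=\psi''(t)$, we get
\begin{equation}\label{e:moments}
\mu\,\asymp\int_0^\infty w(x)\,\omega(xt)\,dx,\qquad
\si^2\,\asymp\int_0^\infty x\,w(x)\,\omega(xt)\,dx.
\end{equation}
Lemma~\ref{l:w} now gives
\begin{equation}\label{e:sigma}
\mu\,\lesssim\,\si^2,\qquad \si^2\,\lesssim\,\rho^2X^2,\qquad \si^2\,\lesssim\,\nu(1)\,e^{-t}X^4.
\end{equation}

\begin{lemma}\label{l:major}
For $|\theta|\le 1/X$, we have
$\log\vp(\theta)=i\mu\theta-\frac12\si^2\theta^2+O(X\si^2|\theta|^3)$. In particular, there is
an absolute constant $0<\ve<1$ such that $|\vp(\theta)|\le e^{-\si^2\theta^2/4}$ for
$|\theta|\le\ve/X$.
\end{lemma}

\begin{proof}
We have $\log\vp(\theta)=\psi(t-i\theta)-\psi(t)$. If $|\theta|\le1/X$ and $x\le R$, then
$x|\theta|\le\max\{1,xt\}$. By~\eqref{e:psi} and Taylor's formula, it suffices to show that
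$$
\int_0^\infty x^2\,w(x)\,\omega(xt)\,dx\,\lesssim\,X\si^2.
$$
For $X=R$ this follows from~\eqref{e:moments}. For $t>1$ the integral is $O(\nu(1)\,te^{-t}/t)
=O(\nu(1)e^{-t})$ by Lemma~\ref{l:w}, while the range $1\le x<2$ in~\eqref{e:moments} gives
$\si^2\gtrsim\nu(1)e^{-t}$.

It remains to consider $X=1/t$. Let $D=\lceil X\rceil$, and let $W_j$ be the sum of $w(y)$ over
the integers $2^jD\le y\le 2^{j+1}D$. Then $W_{j+1}\le8W_j$ by Lemma~\ref{l:w}, and
$\si^2\gtrsim XW_0$ by~\eqref{e:moments}. The range $x\le D$ contributes $O(X\si^2)$ to the
integral. The range $x\ge D$ contributes at most
$$
\sum_{j\ge0}\,(2^{j+1}D)^2\,8^j\,W_0\,\omega(2^j)\,\lesssim\,X^2W_0\,\lesssim\,X\si^2.\qedhere
$$
\end{proof}

For larger $\theta$ we use semigroups. Fix $0<\theta\le\pi$, and put
$$
\xi(d)=\frac{|\sin(d\theta/2)|}{\sinh(dt/2)}\,,\qquad G_s=\{d\ge1:\ \xi(d)>s\},\qquad
A(y)=\max_{d>y}\,\xi(d),
$$
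where $d$ runs over integers. Thus $G_s$ has an element larger than $y$ if and only if
$s<A(y)$. Let $L(s)=\frac12\log(1+s^2)$.

\begin{lemma}\label{l:layer}
For every $s>0$ the set $G_s$ is a gap set, and
\begin{equation}\label{e:layer}
-\log|\vp(\theta)|\,=\,\sum_{d\ge1}\nu(d)\,L(\xi(d))\,=\,\int_0^\infty\de_S(G_s)\,dL(s).
\end{equation}
Moreover, for $1\le y\le1/t$ we have
\begin{equation}\label{e:A}
\min\{\theta,1/y\}\,\lesssim\,t\,A(y)\,\le\,2/y.
\end{equation}
\end{lemma}

\begin{proof}
On $[0,\infty)$ the function $|\sin|$ is subadditive and $\sinh$ is superadditive. Hence
$\xi(d+d')\le\max\{\xi(d),\xi(d')\}$. Since $\xi(d)\to0$, this proves the first claim.
Formula~\eqref{e:layer} follows from the identity
$|1-e^{-dt+id\theta}|^2=(1-e^{-dt})^2\,(1+\xi(d)^2)$.

The upper bound in~\eqref{e:A} follows from $\sinh u\ge u$. For the lower bound, let
$d_0=\lfloor\min\{y,\pi/\theta\}\rfloor$, so that $\sin(d_0\theta/2)\gtrsim\min\{y\theta,1\}$.
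One of the two numbers $d=\lfloor y\rfloor+1$ and $d=\lfloor y\rfloor+1+d_0$ satisfies
$|\sin(d\theta/2)|\ge\frac12\sin(d_0\theta/2)$. Both satisfy $\sinh(dt/2)\lesssim yt$.
\end{proof}

By Lemma~\ref{l:pos}, the integrand in~\eqref{e:layer} is nonnegative. We may therefore
restrict the integral to any convenient range of~$s$.

When $\rho$ is bounded, the limit law of $Z$ is not normal. The next lemma deals with the
densities that appear in this case.

\begin{lemma}\label{l:spline}
Let $\infty\ge b_1\ge\ldots\ge b_J>0$, where $J\ge5$ and $b_2+\ldots+b_J\ge 2b_1$. Let $H$ be
the convolution of the indicator functions of the intervals $[0,b_j)$. Then $(\log H)''<0$ on
the interval $(0,b_1+\ldots+b_J)$.
\end{lemma}

\begin{proof}
The function $H$ is of class $C^2$ and is positive on this interval. It is proportional to the
volume of a hyperplane section of a box, so $H^{1/(J-1)}$ is concave there by the
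Brunn--Minkowski inequality. In other words,
$$
(\log H)''\,\le\,-\frac{1}{J-1}\,(H'/H)^2.
$$
Thus only the critical points of $H$ need attention. If $b_1=\infty$, then $b_2=\infty$, and
$H'$ is the convolution of the last $J-1$ indicators, which is positive on $(0,\infty)$.
Suppose that $b_1<\infty$. It suffices to show that $H''<0$ at the center of symmetry, since by
concavity there is then no other critical point.

Let $H_j$ be the convolution of the indicators of $[-b_i/2,b_i/2]$ for $i\ge j$. It is even and
log-concave, so it is nonincreasing on $[0,\infty)$. For $j<J$ and almost all $y$ we have
$$
H_j'(y)\,=\,H_{j+1}(y+b_j/2)-H_{j+1}(y-b_j/2).
$$
We claim that $H_j(b_j)<H_j(0)$. This is clear for $j=J$. If it holds for $j+1$, then the
formula shows that $H_j'<0$ just to the right of $b_j/2$, so it holds for~$j$. Now
$$
\tfrac12H_1''(0)\,=\,H_3\Bigl(\frac{b_1+b_2}2\Bigr)-H_3\Bigl(\frac{b_1-b_2}2\Bigr).
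$$
The first value on the right is at most $H_3(b_3)<H_3(0)$. The second is positive, since
$b_1-b_2<b_3+\ldots+b_J$. A log-concave function cannot be constant on an interval at a
positive level below its maximum. Hence the two values differ, and $H_1''(0)<0$.
\end{proof}

\section{The proofs}\label{s:proofs}

\begin{proof}[Proof of Lemma~\ref{l:stab}]
Join two elements of $S$ by an edge if their distance lies in~$G$. An interval of $n$ integers
has $I(n)=\ga(1)+\ldots+\ga(n-1)$ edges, and $S$ has $I(n)-\de_S$ edges, where
$\de_S=\de_S(G)$. Thus, for every $x\in S$,
\begin{equation}\label{e:delete}
\de_S\,=\,\de_{S\smallsetminus x}+\ga(n-1)-\deg x.
\end{equation}
We begin with two observations.

\smallskip
(i) \emph{If $x_r-x_{r+1}>f$ for some $r$, then $\de_S\ge\ga(n-1)$.} Indeed, by
Lemma~\ref{l:pos} applied to the two parts of $S$, there are at most $I(r)+I(n-r)\le I(n-1)$
edges.

\smallskip
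(ii) \emph{Let $0\le a\le n-f$. Let $\al^+$ be the partition with parts $\la_i-\la_{a+1}$ for
$i\le a$, and let $\al^-$ be the partition with parts $\la_{a+f}-\la_i$ for $i>a+f$. Then
$\de_S\ge\ga(|\al^+|+|\al^-|)$.}

To see this, delete $x_1,\ldots,x_a$ in this order. When $x_i$ is deleted, it is the largest
element of a set with more than $f$ elements. By~\eqref{e:delete}, the value of $\de$ drops by
$$
|G|-\deg x_i\,=\,\#\{d\in G:\ x_i-d\notin S\}.
$$
The hook lengths in row $i$ of $\al^+$ are the numbers $x_i-v$ with $x_{a+1}<v<x_i$ and
$v\notin S$. By Lemma~\ref{l:hooks}, the total drop is at least $\ga(|\al^+|)$. Next delete
$x_n,x_{n-1},\ldots,x_{a+f+1}$. By symmetry, $\de$ drops by at least $\ga(|\al^-|)$. Its final
value is nonnegative by Lemma~\ref{l:pos}, so (ii) follows from~\eqref{e:gamma}.

\smallskip
We now prove (a). Suppose first that $n\ge 2f$. For $a=n-f$ we have
$|\al^+|\ge\sum_i(\la_i-\la_f)_+$, and for $a=0$ we have $|\al^-|=\sum_i(\la_f-\la_i)_+$. These
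two sums add up to at least $\|\la\|$. By (ii) and~\eqref{e:gamma}, we get
$2\de_S\ge\ga(\|\la\|)\ge\frac12\min\{\rho,f\}$.

Suppose next that $n<2f$. Then $\ga(n-1)\ge(n-1)/4$ by~\eqref{e:gamma}, so we are done if (i)
applies. If it does not, then $S$ meets each of the intervals $[3jf,3jf+f)$, $0\le j\le7$. This
gives eight vertices at mutual distances greater than~$2f$. Their neighborhoods are disjoint,
so one of them has degree at most $(n-1)/8$. By~\eqref{e:delete} and Lemma~\ref{l:pos}, we get
$\de_S\ge(n-1)/8\ge\rho/8$.

Finally, we prove (b). If $\rho=n-1$, then $R>(n-1)f$ and (i) applies. Otherwise
$\rho=\sum_i|\la_i-h|$ for some integer~$h$. The number of parts equal to $h$ is at least
$$
n-\rho\,=\,R+1-\la_1-\rho\,\ge\,3\rho f-2\rho\,\ge\,f.
$$
Apply (ii) with $\la_{a+1}=\ldots=\la_{a+f}=h$, so that $|\al^+|+|\al^-|=\rho$.
\end{proof}

The following local limit theorem is a quantitative form of log-concavity. Let
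$$
\Lambda_k\,=\,\log\frac{c_k^2}{c_{k-1}c_{k+1}}\,=\,\log\frac{P_k^2}{P_{k-1}P_{k+1}}\,.
$$

\begin{thm}\label{t:local}
There is an absolute constant $K$ with the following property. If $\rho\ge5$, \
$K\le k\le N-K$ and $|\mu(t)-k|<1$, then
$$
\si P_k\,\asymp\,1\qquad\text{and}\qquad \si^2\Lambda_k\,\asymp\,1.
$$
Moreover, $\si P_k\to1/\sqrt{2\pi}$ and $\si^2\Lambda_k\to1$ uniformly, as
$\min\{\rho,k,N-k\}\to\infty$.
\end{thm}

\begin{proof}
Take any sequence of quadruples $(\la,m,k,t)$ with $\rho\ge5$, \ $|\mu-k|<1$ and
$\min\{k,N-k\}\to\infty$. It suffices to find a subsequence along which $\si P_k$ and
$\si^2\Lambda_k$ have finite positive limits, equal to $1/\sqrt{2\pi}$ and $1$ if
$\rho\to\infty$. By symmetry and continuity in $t$, we may assume that $t>0$. Since
$\mu\to\infty$, we have $\si\to\infty$ by~\eqref{e:sigma}.

We will find a subsequence with two properties. First, $(Z-\mu)/\si$ converges in law to a
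variable with a $C^2$ density $g$, such that $g(0)>0$ and $(\log g)''(0)<0$. Second,
\begin{equation}\label{e:tail}
\lim_{U\to\infty}\ \limsup\ \int_U^{\pi\si}u^2\,|\vp(u/\si)|\,du\,=\,0.
\end{equation}
These properties allow us to pass to the limit in the inversion formula
$$
\si P_{k+j}\,=\,\frac1{2\pi}\int_{-\pi\si}^{\pi\si}\vp(u/\si)\,e^{-i(k+j)u/\si}\,du,
$$
and in its first and second differences in $j$, multiplied by $\si$ and $\si^2$. We get
$$
\si P_k\to g(0),\qquad \pm\si^2(P_{k\pm1}-P_k)\to g'(0),\qquad
\si^3(P_{k+1}-2P_k+P_{k-1})\to g''(0).
$$
The identity
$$
P_k^2-P_{k-1}P_{k+1}\,=\,(P_{k+1}-P_k)(P_k-P_{k-1})-P_k\,(P_{k+1}-2P_k+P_{k-1})
$$
then gives $\si^2\Lambda_k\to-(\log g)''(0)$, as required.

By Lemma~\ref{l:major}, both properties hold, with $g$ the standard normal density, as soon as
\begin{equation}\label{e:gauss}
\si/X\to\infty\qquad\text{and}\qquad \si^3\int_{\ve/X}^\pi\theta^2\,|\vp(\theta)|\,d\theta\to0.
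\end{equation}
After passing to a subsequence, we are in one of three cases. We verify~\eqref{e:gauss} in the
first two. The third does not occur when $\rho\to\infty$.

\medskip\noindent
\emph{Case 1: $\si\ge X^4$.} Clearly $\si/X\to\infty$. If $X=R$, then $\rho\le X$,
and~\eqref{e:sigma} gives $\si\lesssim X^2\le\sqrt\si$. This can happen only finitely often, so
we may assume that $X=\max\{1,1/t\}$.

Let $\ve/X\le\theta\le\pi$. Then $\xi(1)^2\gtrsim e^{-t}$, and~\eqref{e:sigma} gives
$$
\nu(1)\,L(\xi(1))\,\gtrsim\,\nu(1)\,e^{-t}\,\gtrsim\,\si^2/X^4\,\ge\,\si.
$$
For the other terms of the sum in~\eqref{e:layer}, we use $\nu(d)\ge-d$ and
$$
\sum_{d\ge1}d\,L(\xi(d))\,\le\,\sum_{d\ge1}d\,\log\coth\frac{dt}2\,=\,
\sum_{r\text{ odd}}\frac2r\,\sum_{d\ge1}d\,e^{-rdt}\,\lesssim\,t^{-2}\,\le\,X^2\,\le\,\sqrt\si.
$$
Thus eventually $-\log|\vp(\theta)|\gtrsim\si$, and~\eqref{e:gauss} follows.

\medskip\noindent
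\emph{Case 2: $\si<X^4$ and $\rho\to\infty$.} Here $X=\min\{R,1/t\}\to\infty$. Let
$\kappa=\frac18\min\{\rho,\sqrt X\}$, so that $\kappa\to\infty$. Part (a) of the Stability
Lemma, applied to $G=\{1,\ldots,\lfloor x\rfloor\}$, shows that eventually $w(x)\ge\kappa$ for
$X/44\le x\le X/22$. By~\eqref{e:moments} and~\eqref{e:sigma}, we get
$$
\sqrt\kappa\,\lesssim\,\si/X\,\lesssim\,\min\{\rho,X^3\}\,\lesssim\,\kappa^6.
$$
If $A(X/22)\le s<A(\sqrt X)$, then $\sqrt X<\max G_s\le R/22$, and the Stability Lemma gives
$\de_S(G_s)\ge\kappa$. By~\eqref{e:layer},
$$
-\log|\vp(\theta)|\,\ge\,\kappa\,\Delta,\qquad\text{where}\quad
\Delta\,=\,L\bigl(A(\sqrt X)\bigr)-L\bigl(A(X/22)\bigr).
$$
We claim that eventually $\Delta\ge\eta\log(2+X\theta)$ for all $\ve/X\le\theta\le\pi$, with an
absolute constant $\eta>0$. For $X\theta\ge1$, the bounds~\eqref{e:A} and $tX\le1$ give
$$
\Delta\,\ge\,\log\min\{X\theta,\sqrt X\}-O(1)\,\ge\,\tfrac12\log(X\theta)-O(1).
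$$
This proves the claim for $X\theta\ge V$, where $V$ is a large absolute constant. For
$\ve\le X\theta\le V$ we have, uniformly,
$$
A(\sqrt X)\,\ge\,\xi\bigl(\lfloor\sqrt X\rfloor+1\bigr)\,=\,(1-o(1))\,\frac\theta t\,,\qquad
A(X/22)\,\le\,\frac\theta t\,\sup_{v\ge\ve/44}\frac{|\sin v|}v\,.
$$
The supremum is a constant less than $1$, and $\theta/t\ge\ve$. Hence $\Delta\gtrsim1$ in this
range, and the claim follows. The second expression in~\eqref{e:gauss} is therefore at most
$$
(\si/X)^3\int_0^\infty v^2\,(2+v)^{-\eta\kappa}\,dv\,\lesssim\,\kappa^{18}\,2^{-\eta\kappa}\,\to\,0.
$$

\medskip\noindent
\emph{Case 3: $\si<X^4$ and $\rho$ is constant.} Again $X=\min\{R,1/t\}\to\infty$. In this case
the implied constants may depend on~$\rho$. Passing to a subsequence, we may assume that either
$tX=1$ throughout or $X=R$ throughout, and that $tX\to\tau\in[0,1]$.

Along a further subsequence, we have
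\begin{equation}\label{e:wlim}
w(Xy)\,\to\,\#\{j:\ y<b_j\}\qquad\text{in $L^1$ on bounded intervals,}
\end{equation}
for some $b_1,\ldots,b_J$ as in Lemma~\ref{l:spline}. Indeed, suppose that $\rho=n-1$. Take for
the $b_j$ the nonzero limits of the ratios $(x_i-x_{i'})/X$, $i<i'$. The largest of them is
$b_1=\lim R/X\ge1$. The hypotheses of Lemma~\ref{l:spline} hold because
$(x_1-x_i)+(x_i-x_n)=R$ for each of the $n-2\ge4$ indices $1<i<n$. Suppose instead that
$\rho=\|\la\|$. At least $n-\rho$ parts of $\la$ are equal to the optimal $h$, so
$N\ge(n-\rho)\rho$. Also $R\le n+\rho$ and $w\le\rho$. Thus
$\int_0^R|\rho-w(x)|\,dx=\rho R-N\le2\rho^2$, and we can take $J=\rho$ and all $b_j=\lim R/X$.

Let $Y=Y_1+\ldots+Y_J$, where the $Y_j$ are independent, and $Y_j$ has density proportional to
$e^{-\tau y}$ on $[0,b_j)$. This makes sense, since either $\tau=1$ or all $b_j\le1$.
By~\eqref{e:psi} and~\eqref{e:wlim}, for $v\ge0$ we have
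\begin{align*}
\log\EE\,e^{-vZ/X}\,&=\,\int_0^\infty w(Xy)\,\frac{\be(y(tX+v))-\be(ytX)}{y}\,dy\\
&\to\,\sum_{j=1}^J\int_0^{b_j}\frac{\be(y(\tau+v))-\be(y\tau)}{y}\,dy\,=\,\log\EE\,e^{-vY}.
\end{align*}
The passage to the limit is valid because the integrand is $O(v\,\omega(ytX))$, and vanishes
for $y>1$ when $X=R$. The same argument applies to the first two derivatives at $v=0$. Thus
$Z/X\to Y$ in law, $\mu/X\to\EE\,Y$ and $\si^2/X^2\to\operatorname{Var}Y>0$. The density of
$Y$ is proportional to $e^{-\tau y}H(y)$, and $\EE\,Y$ lies in the interior of its support. By
Lemma~\ref{l:spline}, the limit density $g$ has the required properties.

It remains to prove~\eqref{e:tail}. Let $s_0=A(X/(3\rho))$ and $s_0\le s<A(11)$. Then
$12\le\max G_s\le R/(3\rho)$. Part (b) of the Stability Lemma and~\eqref{e:gamma} give
$$
\de_S(G_s)\,\ge\,|G_s\cap[1,5]|\,\ge\,3.
$$
If in addition $s<\xi(2)$, then $\de_S(G_s)\ge4$. Indeed, in that case $1,2\in G_s$. At most
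one of $3,4,5$ lies outside $G_s$, since any two of them generate all integers from $12$ on.
By~\eqref{e:layer},
$$
-\log|\vp(\theta)|\,\ge\,3\,\bigl[L(A(11))-L(s_0)\bigr]_+
+\bigl[L\bigl(\min\{A(11),\xi(2)\}\bigr)-L(s_0)\bigr]_+\,.
$$
By~\eqref{e:A}, we have $A(11)\gtrsim\theta/t$ and $L(s_0)\le-\log(tX)+O(1)$. Also
$\xi(2)\gtrsim(\sin\theta)/t$. Therefore
$$
|\vp(\theta)|\,\lesssim\,(1+X\theta)^{-3}\,(1+X\sin\theta)^{-1}\qquad\text{for }0<\theta\le\pi.
$$
Splitting the integral at $\theta=\pi/2$, we obtain for $V\ge1$
$$
\int_V^{\pi X}v^2\,|\vp(v/X)|\,dv\,\lesssim\,\frac1V+\frac{\log X}X\,.
$$
Since $\si/X$ has a finite positive limit, this proves~\eqref{e:tail}.
\end{proof}

For $1\le k\le N$, define $t_k$ by $\mu(t_k)=k-\frac12$, so that $t_{N+1-k}=-t_k$. By the mean
value theorem, $t_j-t_{j+1}=\si(t)^{-2}$ for some $t$ with $|\mu(t)-j|\le\frac12$. Thus
Theorem~\ref{t:local} gives $\Lambda_j\asymp t_j-t_{j+1}$. Summing over $k\le j\le N-k$ and
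using the symmetry of $(c_k)$, we get
\begin{equation}\label{e:ratio}
\log\frac{c_k}{c_{k-1}}\,\asymp\,t_k\,>\,0\qquad\text{for \ $\rho\ge5$ \ and \ $K\le k\le N/2$.}
\end{equation}
In the same way, $\log(c_k/c_{k-1})\sim t_k$ as $\min\{\rho,k\}\to\infty$. From now on we take
$K\ge26$.

\begin{proof}[Proof of Theorem~\ref{t:schur}]
The first statement follows from Theorem~\ref{t:local}. By~\eqref{e:ratio}, it remains to show
that the coefficients of $q^2,\ldots,q^K$ in $(1-q)F(q)$ are positive, with finitely many
exceptions. Call a power series \emph{good} if it has nonnegative coefficients and constant
term~$1$. The desired positivity holds whenever $(1-q)F(q)$ is congruent modulo $q^{K+1}$ to a
good series divided by $1-q$, or by $(1-q^2)(1-q^3)$.

Suppose that $x_r-x_{r+1}>K$ for some~$r$. Modulo $q^{K+1}$, the polynomial $F$ is the product
of the polynomials~\eqref{e:F} for the two parts of $S$, which are good, and of
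$\prod_{i\le r<j}(1-q^{j-i})^{-1}$. The exponents $j-i$ include $1$, $2$ and~$3$, so we are
done.

Suppose that $S$ contains $K$ consecutive integers. For $d\le K$ the set $S$ meets every
residue class modulo $d$. It therefore has at most $n-d$ pairs at distance $d$, and
$\nu(d)\ge0$. If $\nu(1)\ge2$, we are done. If $\nu(1)=1$, then $S$ consists of two runs of
consecutive integers. Reflecting $S$ changes neither $F$ nor $\|\la\|$, so we may assume that
the lower run has at least $K$ elements. Then $\la$ is a rectangle with at most $n-K$ rows and
at least $5$ cells. By the hook-content formula~\cite[Thm.~7.21.2]{Sta}, we have
$F\equiv\prod(1-q^h)^{-1}$ modulo $q^{K+1}$, where $h$ runs over the hook lengths of~$\la$.
These include $1$, $2$ and~$3$, so we are done again.

Suppose that $\nu(1)$ is large in terms of~$K$. By Lemma~\ref{l:w}, we have
$|\nu(d)|=|w(d)-w(d-1)|\le d^2\nu(1)$. The coefficient of $q^k$ in $(1-q)F(q)$ is a fixed
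polynomial in $\nu(1),\ldots,\nu(k)$, equal to $\nu(1)^k/k!$ plus terms of total degree less
than~$k$. Hence it is positive for all $k\le K$.

In all remaining cases, the number of runs of $S$, their lengths, and the distances between
them are bounded in terms of~$K$. This leaves finitely many pairs $(\la,m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:logc}]
The first statement is Theorem~\ref{t:schur} for $\la=(\ell)$. If $\ell,m\ge K$ and $k\le K$,
then $p_k(\ell,m)$ is the number $p(k)$ of all partitions of~$k$. Nicolas~\cite{Nic} proved
that $p(k)^2>p(k-1)\,p(k+1)$ for all $k\ge26$; see also~\cite{DP}. This covers $26\le k<K$, and
the other end follows by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:diff}]
We may assume that $\ell\le m$. Let $\la=(\ell)$, so that $N=\ell m$ and
$w(x)=\#\{1\le i\le m:\ i\le x<\ell+i\}$. Thus $w(x)\le\min\{\lfloor x\rfloor,\ell\}$, with
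equality for $x\le m$, and $w(x)=0$ for $x\ge2m$. By~\eqref{e:moments}, we have
\begin{align*}
&\mu\,\asymp\,\ell m\quad\text{and}\quad\si^2\,\asymp\,\ell m^2 &&\text{for \ $0<t\le1/m$,}\\
&\mu\,\asymp\,\min\{t^{-2},\,\ell/t\} &&\text{for \ $1/m\le t\le1/2$.}
\end{align*}
In particular $\mu(1/2)\lesssim1$. After enlarging $K$, we have $t_k\le1/2$ for all $k\ge K$.

Let $K\le k\le N/2$. Then $p_k-p_{k-1}\asymp t_k\,p_k$ by~\eqref{e:ratio}, so we need to show
that
\begin{equation}\label{e:tk}
t_k\,\asymp\,\frac{N-2k+1}{N}\cdot\frac{\min\{\ell,\sqrt k\}}{k}\,.
\end{equation}
Note that $N-2k+1=2\int_0^{t_k}\si(t)^2\,dt$. If $t_k\le1/m$, this gives
$N-2k+1\asymp t_k\,\ell m^2$. Since $k\asymp\ell m\ge\ell^2$ in this case, \eqref{e:tk}
follows. If $t_k\ge1/m$, it gives $N-2k+1\asymp N$. Here
$k\asymp\min\{t_k^{-2},\ell/t_k\}$, so $t_k\asymp\min\{k^{-1/2},\ell/k\}$, and~\eqref{e:tk}
follows again.

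For $2\le k<K$, we have $1\le p_k-p_{k-1}\le p_k\le p(K)$ by~$(\circ)$. We also have
$1/(2k)\le(N-2k+1)/N\le1$. Thus both sides in the theorem are of order~$1$.
\end{proof}

By~\eqref{e:tk}, we have $t_k\to0$ as $k\to\infty$. The asymptotic forms of
Theorem~\ref{t:local} and of~\eqref{e:ratio} therefore give
\begin{equation}\label{e:asym}
p_k(\ell,m)-p_{k-1}(\ell,m)\ \sim\ \frac{t_k\,e^{k t_k}}{\sqrt{2\pi}\,\si(t_k)}\,
\binom{m+\ell}{m}_{e^{-t_k}}
\end{equation}
uniformly for $k\le\ell m/2$, as $\min\{\ell,m,k\}\to\infty$.

\section{Final remarks}\label{s:fin}

\subsection{}\label{ss:sharp}
The bound $5$ in Theorems~\ref{t:logc} and~\ref{t:schur} is optimal. The binary quartic has no
covariant of order~$2$, so the Cayley--Sylvester formula gives
$p_{2m-1}(4,m)=p_{2m-2}(4,m)$ for all~$m$. Thus both strict unimodality and strict
log-concavity fail next to the middle. The bound $26$ is optimal because
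$p(25)^2=1958^2<1575\cdot2436=p(24)\,p(26)$.

\subsection{}
The conjecture in~\cite[\S3.5]{PP}, recalled in~\cite[\S5]{KUW}, is stated without a condition
on the number of rows. Our assumption $\la_{m+1}=0$ is a normalization, since columns of length
$m+1$ only multiply $s_\la(1,q,\ldots,q^m)$ by a power of~$q$. It cannot be dropped. The
partition $(d+1,d^{\,d-1})$ has a Durfee square of side $d$, but for $m=d-1$ all its nonzero
coefficients are equal to~$1$.

\subsection{}
Other proofs of~$(\circ)$ are due to Dhand~\cite{Dha} and Zanello~\cite{Zan}, and rectangles
with a short side are studied by computer algebra in~\cite{KUW}. By~\cite[Lemma~3]{PP}, the
difference $p_k-p_{k-1}$ is the Kronecker coefficient
$g\bigl(m^\ell,m^\ell,(\ell m-k,k)\bigr)$, for which a combinatorial interpretation is given
in~\cite{PPS}. Theorems~\ref{t:diff} and~\ref{t:local} determine its order. For example, for
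$\ell=m$ and $k=\lfloor m^2/2\rfloor$ the order is $4^m/m^5$, while the lower bound
of~\cite{PP2} has order $2^m/m^{9/2}$. Formula~\eqref{e:asym} removes the restrictions
in~\cite[Thm.~2]{MPP} on $\ell/m$, on $k/m^2$, and on the distance from the middle.

\subsection{}\label{ss:credit}
The equations in the proof of Lemma~\ref{l:pos} are a type~$A$ form of the no-monodromy
conditions of Feigin, Frenkel and Rybnikov. They proved, for every simple Lie algebra, that
these conditions form a regular sequence~\cite[Thm.~1]{FFR}. Similarly, Lemma~\ref{l:hooks}
rests on the finiteness of the Wronski map, which goes back to Eisenbud and Harris~\cite{EH}.
The passage from regular sequences to inequalities for numerical semigroups is also known,
see~\cite{BS2,GLY}. We included direct proofs to keep the paper self-contained.

Deducing log-concavity from a tilted local limit theorem is a classical idea, see
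e.g.~\cite{OR}, and tilted measures are also the main tool in~\cite{MPP}. For $t=0$, normal
laws and sums of uniform variables were obtained as limits of $Z$ by Billey and
Swanson~\cite{BS1}. What is added here is the use of~\eqref{e:layer} with the Stability Lemma,
which makes the estimates uniform in $\la$, $m$ and~$t$.

\subsection{}
Because the proof of Theorem~\ref{t:local} uses compactness, it gives no numerical value
for~$K$ or for the constants in Theorem~\ref{t:diff}. For the same reason, it does not list the
exceptions in Theorem~\ref{t:schur}. For $\la=(\ell)$ with $\ell\le m$ there are nine of them,
by~\cite[Thm.~6]{PP}. Finding the complete list is an open problem.

\vskip.6cm

\end{document}
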